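# A short proof of the Aaronson–Lemańczyk exactness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aaronson and Lemańczyk proved that a Rokhlin endomorphism with exact base and mildly mixing fibre action is exact, unless its cocycle is cohomologous to a constant modulo a compact subgroup. They assumed that the base is locally invertible and the group is abelian. We give a short elementary proof that needs neither assumption. We also derive their applications to random walks, including weak mixing of the Poisson boundary, directly from the definitions.

## 1. Results and earlier work

Throughout, $G$ is a locally compact second countable group, and $S$ is a measurable, probability preserving action of $G$ on a standard probability space $(Y,\nu)$. The formula $gv=v\circ S_g^{-1}$ defines a strongly continuous unitary action of $G$ on the separable Hilbert space $L^2(Y)$. The action $S$ is *mildly mixing* if

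$$
v\in L^2(Y),\quad g_n\to\infty,\quad \|g_nv-v\|\to0\quad\Longrightarrow\quad v\text{ is a constant function.}\tag{MM}
$$

Here $g_n\to\infty$ means that $g_n$ eventually leaves every compact set. This is the usual definition, which goes back to Furstenberg and Weiss [FW]. For noncompact $G$, Schmidt and Walters [SW] showed that it is equivalent to ergodicity of the product of $S$ with every properly ergodic nonsingular action. Both forms are stated and used in [AL]. We use only (MM).

Let $T$ be a nonsingular endomorphism of a standard probability space $(X,\mathcal B,m)$, so that $m\circ T^{-1}\sim m$. It is *exact* if its tail $\sigma$-algebra $\bigcap_nT^{-n}\mathcal B$ is trivial modulo null sets. A measurable map $f:X\to G$ defines the *Rokhlin endomorphism*

$$
\widetilde T(x,y)=(Tx,S_{f(x)}y)
$$

of $(X\times Y,m\times\nu)$.

**Theorem 1.** *Suppose that $T$ is exact, $S$ is mildly mixing, and $\widetilde T$ is not exact. Then there are a compact subgroup $K\le G$, an element $t\in G$ with $t^{-1}Kt\subset K$, and a measurable map $h:X\to G$ such that*

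$$
h(Tx)^{-1}f(x)h(x)\in tK\qquad\text{for a.e. }x.\tag{$*$}
$$

If $G$ is abelian, put $g=-h$. Then $(*)$ reads

$$
f=g-g\circ T+t+\bar f,\qquad \bar f:X\to K\text{ measurable}.
$$

So either $f$ has this form, or $\widetilde T$ is exact for every mildly mixing $S$. This is the exactness theorem of Aaronson and Lemańczyk [AL, Theorem 3.1], proved there for noncompact abelian $G$ and locally invertible $T$.

### Earlier proofs

The results of [AL] extend work of Meilijson [Me] and Rudolph [Ru]. Lemańczyk and Parreau [LP] later used spectral methods to obtain related results on ergodicity, mild mixing and mixing, for abelian $G$ over probability preserving automorphisms.

The only earlier proof of the exactness theorem that I know is the original one. It has four stages.

1. It constructs an associated tail action of $G$, and proves that $\widetilde T$ is exact if and only if the product of this action with $S$ is ergodic.
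2. It uses local invertibility and the Feldman–Moore theorem to identify the tail action with the Mackey range of a cocycle over a countable group action.
3. It uses both forms of mild mixing, together with the description of cocycles with transitive Mackey range [Z, Proposition 4.2.24], to reduce that cocycle to a compact subgroup.
4. A further tail argument transfers the reduction back to $f$ and produces $t$.

### What is new

The proof below needs none of these constructions. It applies exactness of $T$ once, to the distance from an orbit in a metric space. Then $K$, $h$ and $t$ are read off from that orbit.

Beyond basic measure theory, the only tool is the standard fact that $G\to G/K$ has a Borel section for every closed subgroup $K$ [Ke, Theorem 12.17]. To my knowledge, the removal of local invertibility and of commutativity is also new.

Two ingredients are classical. Viewing a subset of $X\times Y$ as a map $X\to L^2(Y)$ is a standard device in multiplier theorems; see [FW, SW] and [GW, §1]. Obtaining a cohomology from a map into a single orbit is the idea of Zimmer's cocycle reduction lemma [Z, Lemma 5.2.11]. No result from these sources is used in the proof.

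Section 2 proves Theorem 1. Section 3 shows that the obstruction $(*)$ is sharp, and Section 4 treats random walks.

## 2. Proof of Theorem 1

We use exactness in the following form.

**(E)** *If measurable functions $u_n:X\to\mathbb R$, $n\ge0$, satisfy $u_n=u_{n+1}\circ T$ a.e., then they all equal the same constant a.e.*

Indeed, $u_0$ agrees a.e. with the tail measurable function $\limsup_n u_n\circ T^n$, so it is a.e. a constant $c$. Then $u_n\circ T^n=c$ a.e., and nonsingularity gives $u_n=c$ a.e.

**Setup.** Let $A$ be a tail set of $\widetilde T$ that is neither null nor conull, and write $A=\widetilde T^{-n}A_n$ for $n\ge0$. The map $\widetilde T$ is nonsingular, since it sends $m\times\nu$ to $(m\circ T^{-1})\times\nu$. Hence $A_n=\widetilde T^{-1}A_{n+1}$ modulo null sets. By Fubini's theorem, the maps

$$
\phi_n:X\to L^2(Y),\qquad \phi_n(x)=1_{A_n}(x,\cdot),
$$

are measurable and satisfy

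$$
\phi_{n+1}(Tx)=f(x)\phi_n(x)\quad\text{a.e.}\tag{1}
$$

Let $Z$ be the space of sequences $z=(z_0,z_1,\dots)$ in the closed unit ball of $L^2(Y)$, with the separable metric

$$
d(z,z')=\sum_{j\ge0}2^{-j}\|z_j-z_j'\|.
$$

The group $G$ acts on $Z$ coordinatewise. This action is continuous and isometric, and it commutes with the shift $\sigma z=(z_1,z_2,\dots)$. Put $\Phi_n=(\phi_n,\phi_{n+1},\dots):X\to Z$. Then

$$
\Phi_{n+1}=\sigma\Phi_n,\qquad \Phi_{n+1}(Tx)=f(x)\Phi_n(x)\quad\text{a.e.}\tag{2}
$$

**Step 1: all the $\Phi_n$ take values in one orbit closure.** Choose $z$ in the support of the distribution of $\Phi_0$, and set

$$
u_n(x)=\operatorname{dist}(\Phi_n(x),Gz).
$$

Since $G$ acts by isometries, (2) gives $u_n=u_{n+1}\circ T$ a.e. By (E), all the $u_n$ equal one constant. This constant is $0$, because for every $\varepsilon>0$ we have $d(\Phi_0,z)<\varepsilon$ on a set of positive measure. Thus $\Phi_n\in\overline{Gz}$ a.e., for every $n$.

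Some coordinate $z_j$ is a nonconstant function on $Y$. Otherwise $Gz=\{z\}$, so $\phi_0=z_0$ a.e., and $1_A$ would be constant.

**Step 2: the orbit is closed and the stabilizer is compact.** We claim that if $(g_nz)$ converges, then $(g_n)$ has a convergent subsequence.

If it has none, then $g_n\to\infty$, so we can choose $k_n\ge n$ with $g_n^{-1}g_{k_n}\to\infty$. But

$$
d(g_n^{-1}g_{k_n}z,\,z)=d(g_{k_n}z,\,g_nz)\to0,
$$

which contradicts (MM) for $v=z_j$.

The claim shows that the stabilizer $K$ of $z$ is compact, that $Gz$ is closed, and that the continuous bijection $G/K\to Gz$ has a continuous inverse.

**Step 3: reading off $h$ and $t$.** By Steps 1 and 2, both $\Phi_0$ and $\Phi_1$ take values in $Gz\cong G/K$ a.e. Using a Borel section of $G\to G/K$, write

$$
\Phi_0(x)=h(x)z
$$

with $h:X\to G$ measurable. Then $\Phi_1(x)=h(x)\sigma z$ lies in $Gz$ for a.e. $x$, so $\sigma z=tz$ for some $t\in G$. The identity $\Phi_1(Tx)=f(x)\Phi_0(x)$ now reads

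$$
h(Tx)\,t\,z=f(x)\,h(x)\,z\quad\text{a.e.},
$$

which is $(*)$. Finally, $K$ fixes $\sigma z=tz$, so $t^{-1}Kt\subset K$. ∎

## 3. The obstruction is sharp

Suppose that $(*)$ holds with $K$ compact and $t^{-1}Kt\subset K$, and that $K$ fixes a nonconstant real function $v\in L^2(Y)$. Then $K$ fixes $t^nv$ for all $n\ge0$, so the maps $\phi_n(x)=h(x)t^nv$ satisfy (1). The corresponding functions $F_n$ on $X\times Y$ satisfy $F_n=F_{n+1}\circ\widetilde T$ a.e., and $F_0$ is nonconstant. Hence $\widetilde T$ is not exact.

If $G$ is noncompact, there is always a mildly mixing action with such a $v$. Let $G$ act by left translation on the Poisson point process on $G$ whose intensity is left Haar measure. This action is mixing, because configurations in disjoint sets are independent, and so it satisfies (MM). Take for $v$ the indicator of the event that $KC$ contains no point, where $C$ is a compact neighbourhood of the identity.

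Thus, for exact $T$ and noncompact $G$, the endomorphism $\widetilde T$ is exact for every mildly mixing $S$ *if and only if* there are no $K,t,h$ as in Theorem 1.

## 4. Random walks

Let $p$ be any Borel probability measure on $G$. From now on $(X,m)=(G^{\mathbb N},p^{\mathbb N})$, $T$ is the shift, and $f(x)=x_1$. We no longer assume that $S$ is mildly mixing. The derivation of (1) did not use that assumption.

We recall the definitions from [AL]. Give $X\times G$ the product of $m$ and left Haar measure, and let

$$
W(x,g)=(Tx,x_1g).
$$

The *Poisson boundary* and the *tail boundary* are the factors of $X\times G$ defined by the invariant and tail $\sigma$-algebras of $W$, respectively. An element $s\in G$ acts on both through $(x,g)\mapsto(x,gs^{-1})$. The walk is *steady* if the two boundaries coincide. It is *adapted* if the closed subgroup $H_p$ generated by $\operatorname{supp}p$ is $G$.

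A nonsingular action is *weakly mixing* if its product with every ergodic probability preserving action is ergodic.

**Theorem 2** ([AL, Propositions 4.3, 4.4 and Theorem 4.5]). *Suppose that the walk is adapted.*

*(a) The action of $G$ on the Poisson boundary is weakly mixing.*

*(b) $\widetilde T$ is ergodic if and only if $S$ is ergodic. If $S$ is ergodic and the walk is steady, then $\widetilde T$ is exact.*

Several proofs of (a) are known. The one in [AL] combines a transfer operator approximation with an isomorphism theorem for associated actions. For countable groups, Björklund [Bj, §2] gives a short proof from stationarity, an $L^2$ identity and injectivity of the Poisson transform. Glasner and Weiss [GW, §§3–4] show that it follows from strong approximate transitivity, which holds for admissible measures by a theorem of Jaworski. Stronger properties, for products of two boundaries of spread-out walks, are due to Kaimanovich [Ka] and to Bader and Furman [BF].

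The proof below works for every adapted $p$ and uses nothing about the boundary except its definition. It rests on a one-sided Hilbert space analogue of [Ka, Theorem 6]. We prove this by a single variance identity, related to the $L^2$ identity in [Bj].

**Lemma.** *Let $\phi:X\to L^2(Y)$ be bounded and measurable, with $\phi(Tx)=x_1\phi(x)$ a.e. Then $\phi$ is a.e. equal to a single vector, and this vector is fixed by $H_p$.*

*Proof.* Let $v=\mathbb E\phi$. Since $\phi(x)=(x_n\cdots x_1)^{-1}\phi(T^nx)$, independence gives

$$
w_n:=\mathbb E[\phi\mid x_1,\dots,x_n]=(x_n\cdots x_1)^{-1}v.
$$

So $w_n$ has mean $v$ and constant norm $\|v\|$. Therefore

$$
\mathbb E\|w_n-v\|^2=\mathbb E\|w_n\|^2-\|v\|^2=0.
$$

Thus $\phi-v$ has integral zero over every cylinder set, and $\phi=v$ a.e. The stabilizer of $v$ is then a closed subgroup of full $p$-measure, so it contains $H_p$. ∎

*Proof of Theorem 2.* (a) Let $S$ be ergodic, and let $\Omega$ be the Poisson boundary. Lift a bounded invariant function on $\Omega\times Y$ to $X\times G\times Y$, and view it as a map $\Psi:X\times G\to L^2(Y)$. Then

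$$
\Psi\circ W=\Psi,\qquad \Psi(x,gs^{-1})=s\Psi(x,g)\quad\text{a.e., for each }s\in G.
$$

By the second identity, $g\Psi(x,g)$ is unchanged by right translation of $g$. Fubini's theorem therefore gives $\Psi(x,g)=g^{-1}\phi(x)$ a.e., for some bounded measurable $\phi$. The first identity becomes $\phi(Tx)=x_1\phi(x)$. By the Lemma, $\phi$ equals a single $G$-fixed vector, and hence so does $\Psi$. This vector is a constant function because $S$ is ergodic.

(b) An $S$-invariant function of $y$ is $\widetilde T$-invariant, so ergodicity of $S$ is necessary. Conversely, let $S$ be ergodic. If $A$ is $\widetilde T$-invariant, the Lemma applies to $\phi(x)=1_A(x,\cdot)$ and shows that $A$ is trivial.

Now suppose also that the walk is steady. Let $A$ be a tail set of $\widetilde T$, with maps $\phi_n$ as in (1), and put $\Psi_n(x,g)=g^{-1}\phi_n(x)$. Then $\Psi_n=\Psi_{n+1}\circ W$ a.e., so $\Psi_0$ is tail measurable modulo null sets. Also $\Psi_0(x,gs^{-1})=s\Psi_0(x,g)$. Thus $\Psi_0$ defines an invariant function on the product of the tail boundary with $Y$. By steadiness and (a), this function is constant, so $A$ is trivial. ∎

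The remaining theorem of [AL] follows in the same way, without first identifying the boundaries.

**Theorem 3** ([AL, Theorem 4.1], extending [Me]). *Let $G$ be abelian, and let $H_\tau$ be the closed subgroup generated by $\{a^{-1}b:a,b\in\operatorname{supp}p\}$. Let $H$ be $H_p$ (respectively $H_\tau$). Suppose that either $H$ is noncompact and $S$ is mildly mixing, or $G/H$ is compact and $S$ is weakly mixing. Then $\widetilde T$ is ergodic (respectively exact).*

*Proof.* Every $H$-fixed vector $v\in L^2(Y)$ is a constant function. In the first case this follows from (MM). In the second, $gH\mapsto gv$ defines an invariant function on the ergodic product $G/H\times Y$.

For $H=H_p$, the result now follows from the Lemma, as in Theorem 2(b).

For $H=H_\tau$, let $A$ be a tail set of $\widetilde T$. By (1), for all $n$ and $k$,

$$
\phi_n(x)=(x_k\cdots x_1)^{-1}\phi_{n+k}(T^kx)\quad\text{a.e.}
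$$

The right side is symmetric in $x_1,\dots,x_k$. By the Hewitt–Savage zero–one law [HS], a measurable function of an i.i.d. sequence that is invariant under all finite permutations is a.e. constant. So each $\phi_n$ is a.e. a single vector $v_n$. By (1) and continuity, $av_0=v_1$ for all $a\in\operatorname{supp}p$. Hence $H_\tau$ fixes $v_0$, so $v_0$ is a constant function and $A$ is trivial. ∎
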